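\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf A Geometry-Independent Bound on Graviton-Like Higgs Impostors}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ellis, Sanz and You argued that the 125~GeV boson is not the Kaluza-Klein graviton of an AdS extra dimension, because its coupling to the $W$ could be at most ${\cal O}(35)$ times its coupling to the photon. They left other metrics open, and later models exceed this estimate. We derive an inequality for the lightest massive graviton that involves its mass, the electric charge and the Fermi scale. If electroweak symmetry is broken on the infrared brane and the electron is on the ultraviolet brane, no Standard Model coupling exceeds about \emph{twice} the photon coupling. This holds for every non-increasing warp factor, bulk gauge group and positive gauge kinetic function, and the coefficient in the inequality is optimal. The $WW^*/\gamma\gamma$ ratio is then some 3000 times too small. We extend the bound to arbitrary lepton profiles, to bulk Higgs fields and, under the null energy condition, to any number of extra dimensions.
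\end{abstract}

\section{Introduction and Summary}

The boson $X$ found by ATLAS and CMS~\cite{disc} has mass $m\simeq125$~GeV and decays into two photons, so the simplest alternative to spin zero is spin two. The natural candidate is a Kaluza-Klein (KK) graviton. It couples to the energy-momentum tensor of each species with a separate strength~\cite{Fok}:
\begin{equation}
{\cal L}=-\sum_i\kappa_i\,X^{\mu\nu}T^i_{\mu\nu}\,.
\end{equation}
Ellis, Sanz and You~\cite{ESY}, who write $\kappa_i=c_i/M_{eff}$, estimated from the volume of an AdS extra dimension that
\begin{equation}
\kappa_{W,Z}/\kappa_\gamma\lesssim{\cal O}(35)\,,
\label{old}
\end{equation}
whereas the data required $175\pm25$. They noted that a metric that is not asymptotically AdS might give more.

It has since become clear that (\ref{old}) can fail even in AdS. Brane curvature terms~\cite{DHR} can raise the ratio to about 130~\cite{FK}, and brane gauge kinetic terms can reduce $\kappa_\gamma$~\cite{Kob}. Meanwhile, kinematic distributions have been used to reject a list of spin-two benchmark vertices, at confidence levels of 99\% or more, both at the LHC~\cite{spin} and at the Tevatron~\cite{Tev}. Those tests concern specified vertices. In a general compactification, the transverse and longitudinal $W$ couplings are independent functions of the virtual $W$ mass.

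Here we treat all these functions at once. We show that
\begin{equation}
\frac{|\kappa_i|}{\kappa_\gamma}\;\le\;\frac{m^2}{I^2e^2v^2}\;\simeq\;2.0\,,
\qquad I\equiv\int_0^{\pi/2}\!\sqrt{\sin\theta}\,d\theta=1.198\,,
\label{new}
\end{equation}
for every Standard Model species $i$, where $e^2=4\pi\alpha$ and $v=246$~GeV. In this simplest form of the result, $X$ is the lightest massive graviton, electroweak symmetry is broken on the infrared (IR) brane, and the electron is on the ultraviolet (UV) brane. The warp factor is any non-increasing function. The bulk gauge group and the non-negative gauge kinetic terms are arbitrary. It follows that
\begin{equation}
\Gamma(X\to WW^*)\le0.03\;\Gamma(X\to\gamma\gamma)\,,
\end{equation}
whereas the measured ratio is about 80.

The mechanism is simple. A small $\kappa_\gamma$ requires the gauge kinetic term to be small wherever the graviton wave function is large. The weak interaction of the electron must cross that same region to reach the symmetry breaking, and a small kinetic term there makes the Fermi constant too large.

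Expressing the Fermi scale as an integral over an extra dimension is a familiar idea~\cite{resist}. Geometry-independent bounds are also known for KK masses~\cite{DLT,DDMT}, and sum rules constrain graviton self-couplings~\cite{sum}. To our knowledge, the bound (\ref{new}) on the couplings to matter is new.

Section~2 derives (\ref{new}) and its generalizations, Section~3 confronts them with the data, and Section~4 summarizes what is excluded and what is not.

\section{Couplings of the Lightest Kaluza-Klein Graviton}

We work at tree level with a two-derivative action and the Einstein-frame metric
\begin{equation}
ds^2=w^2(y)\left(\eta_{\mu\nu}dx^\mu dx^\nu-\hat g_{ab}\,dy^ady^b\right).
\end{equation}
The internal space is smooth, compact, connected and $n$-dimensional, and may have a boundary. Internal derivatives and integrals refer to $\hat g$. The transverse traceless mode $\eta_{\mu\nu}\to\eta_{\mu\nu}+2\psi(y)X_{\mu\nu}(x)$ obeys~\cite{BE}
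\begin{equation}
L\psi\equiv w^{-(n+2)}\,\nabla\!\cdot\!\left(w^{n+2}\nabla\psi\right)=-m^2\psi\,.
\label{eom}
\end{equation}
Canonical normalization sets the average of $\psi^2$, with weight $w^{n+2}$, equal to $1/M_P^2$, where $M_P$ is the reduced Planck mass. The coupling of $X$ to a chiral fermion or to the photon is
\begin{equation}
\kappa_i=\int\psi\,d\rho_i\,,
\label{avg}
\end{equation}
where the probability measure $\rho_i$ is the density of that particle's kinetic term. We need only two properties of the wave function:
\begin{equation}
\kappa_*\equiv\max\sqrt{\psi^2+|\nabla\psi|^2/m^2}\,,\qquad
\epsilon\equiv\max(0,-\min\psi)\,.
\label{defs}
\end{equation}
Clearly $|\kappa_i|\le\max|\psi|\le\kappa_*$.

\medskip
\emph{In five dimensions, for any non-increasing $w(z)$ on $0\le z\le\ell$, the lightest massive mode can be taken to be increasing, and}
\begin{equation}
\kappa_*=\psi(\ell)\,,\qquad\epsilon\le\sqrt2/M_P\,.
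\label{five}
\end{equation}
We allow a curvature term $r_0\ge0$ on the UV brane $z=0$. The weight is then $d\sigma=w^3[1+r_0\delta(z)]dz$, and the boundary conditions are $\psi'(0)=-r_0m^2\psi(0)$ and $\psi'(\ell)=0$.

The lightest massive mode has one node, and we choose $\psi(0)<0<\psi(\ell)$. By (\ref{eom}), $w^3\psi'$ starts non-negative, rises until the node and then falls to zero. Hence $\psi'\ge0$. The function $P=\psi'^2+m^2\psi^2$ satisfies
\begin{equation}
P'=-6\,(w'/w)\,\psi'^2\ge0\,,
\label{Pprime}
\end{equation}
so its maximum is $P(\ell)=m^2\psi(\ell)^2$, and $P\ge m^2\psi(0)^2$ everywhere. Using $\int w^3\psi'^2dz=m^2\int\psi^2d\sigma$, we find
\begin{equation}
2m^2\!\int\psi^2d\sigma=\int w^3P\,dz+r_0w(0)^3m^2\psi(0)^2\ge m^2\psi(0)^2\!\int d\sigma\,,
\end{equation}
which proves (\ref{five}). Thus $\epsilon<10^{-18}$~GeV$^{-1}$. This is negligible, since even a diphoton width of 1~eV needs $\kappa_\gamma>10^{-7}$~GeV$^{-1}$.

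\medskip
\emph{For $n\ge2$, the null energy condition in the bulk implies $\kappa_*=\max|\psi|$.} Here each boundary component, with outward normal $\nu$, must be of one of two types. The first is convex or totally geodesic, with $\partial_\nu\psi=0$. The second is a UV boundary with $\psi=0$ and $H\equiv\nabla\!\cdot\!\nu+(n+2)\partial_\nu\ln w\ge0$, meaning that the warped area does not decrease outwards.

With $A=\ln w$, the null energy condition reads
\begin{equation}
{\rm Ric}-(n+2)\nabla\nabla A+(n+2)\,dA\otimes dA\ge0\,.
\label{nec}
\end{equation}
This is the curvature condition used in~\cite{DDMT}. We adapt to it the maximum-principle argument of Li and Yau~\cite{LY}.

Let $P=|\nabla\psi|^2+(m^2+\delta)\psi^2$ with $\delta>0$. On the two types of boundary, $\partial_\nu P$ equals $-2\,{\rm II}(\nabla\psi,\nabla\psi)$ and $-2H(\partial_\nu\psi)^2$ respectively, where II is the second fundamental form. Neither is positive. So $\nabla P=0$ and $LP\le0$ at the maximum of $P$, even if it lies on the boundary.

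Suppose that $\nabla\psi\neq0$ at the maximum, and align the first axis of an orthonormal frame with it. Writing $\beta=(n+2)\nabla A\cdot\nabla\psi$, we obtain from $\nabla P=0$ and (\ref{eom})
\begin{equation}
\psi_{11}=-(m^2+\delta)\psi\,,\qquad\sum_{a>1}\psi_{aa}=\delta\,\psi-\beta\,.
\end{equation}
Bochner's identity and (\ref{nec}) then give
\begin{align}
\tfrac12LP&=|\nabla\nabla\psi|^2+[{\rm Ric}-(n+2)\nabla\nabla A](\nabla\psi,\nabla\psi)\nonumber\\
&\qquad+\delta|\nabla\psi|^2-m^2(m^2+\delta)\psi^2\nonumber\\
&\ge\delta|\nabla\psi|^2+\delta(m^2+\delta)\psi^2+\frac{(\delta\,\psi-\beta)^2}{n-1}-\frac{\beta^2}{n+2}\,.
\end{align}
The minimum over $\beta$ of the last two terms is $-\delta^2\psi^2/3$. Hence $LP>0$, a contradiction. So $P$ is largest where $\nabla\psi=0$, and the claim follows as $\delta\to0$.

A UV boundary with $\psi=0$ describes the limit $M_P\to\infty$. The lightest mode is then a ground state and has no node, so $\epsilon=0$. For other spaces with $n\ge2$, the smallness of $\epsilon$ is an assumption, and we keep $\epsilon$ explicit in the main inequality.

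\medskip
We turn to the gauge fields, whose group is any one containing $SU(2)_L\times U(1)_Y$. We absorb the gauge couplings into a positive kinetic form $K$ on the Lie algebra, which may depend arbitrarily on $y$. A vector with profile $f(y)$ has kinetic and mass coefficients
\begin{equation}
N(f)=\int w^nK(f,f)\,,\qquad E(f)=\int\left[w^nK(\nabla f,\nabla f)+V(f,f)\right],
\end{equation}
where $V\ge0$ contains the bulk and brane Higgs mechanisms. Non-negative brane kinetic terms are included. They contribute to $E$ only through gradients along the brane, which can only strengthen the estimate (\ref{Ebound}) below.

The mass eigenstates $f_j$ diagonalize both forms, with $N(f_j)=1$ and $E(f_j)=M_j^2$. The photon is the constant profile $eQ$, with $Q=T_3+Y$, so $d\rho_\gamma=e^2w^nK(Q,Q)\,d{\rm vol}$.

Let $a(f)$ be the coupling of $e_L$ minus that of $e_R$ to a neutral profile $f$. It vanishes for the photon. Exchange of the massive neutral vectors generates the interaction $-(\bar e\gamma^\mu\gamma_5e)^2/8v_A^2$, where
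\begin{equation}
\frac1{v_A^2}=\sum_j\frac{a(f_j)^2}{M_j^2}\,.
\label{vA}
\end{equation}
This is a measured quantity, and $v_A=v$ in the Standard Model. Expanding $f$ in eigenstates and applying the Cauchy-Schwarz inequality gives
\begin{equation}
a(f)^2\le E(f)/v_A^2
\label{CS}
\end{equation}
for every admissible neutral profile.

Now choose $0<x\le1$ such that, in the region $\Omega=\{\psi<x\kappa_*\}$, the boundary conditions and $K$ respect $SU(2)_L\times U(1)_Y$ and $e_R$ has its usual quantum numbers. Any symmetry breaking is allowed outside $\Omega$. Define $\psi_+=\max(\psi,0)$ and
\begin{equation}
I(x)=\int_0^x\!\sqrt{\frac{u}{1-u^2}}\,du\,,\qquad
\Phi=\begin{cases}1-I(\psi_+/\kappa_*)/I(x)&\text{in }\Omega,\\0&\text{elsewhere,}\end{cases}
\end{equation}
so that $I(1)=I$. Let $t=T_3-Y$. Any Higgs expectation value inside $\Omega$ is measured by $v_\Omega^2\equiv\int\Phi^2V(t,t)$. The normalization is such that $\int V(t,t)=v^2$ for the Standard Model doublet.

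\medskip
\emph{Our main result is the inequality}
\begin{equation}
\boxed{\;\left(1-\frac{v_\Omega^2}{v_A^2}\right)\kappa_*\;\le\;\frac{m^2}{I(x)^2e^2v_A^2}\,(\kappa_\gamma+\epsilon)+\frac2x\,(\kappa_e+\epsilon)\;}
\label{main}
\end{equation}
\emph{where $\kappa_e$ is the coupling of $X$ to $e_R$.}

To prove it, we insert $f=\Phi\,t$ into (\ref{CS}). This profile is admissible because it is continuous and vanishes outside $\Omega$. By (\ref{defs}), $|\nabla\psi|^2\le m^2(\kappa_*^2-\psi^2)$, and therefore
\begin{equation}
|\nabla\Phi|^2\le\frac{m^2}{I(x)^2}\,\frac{\psi_+}{\kappa_*}\,.
\label{grad}
\end{equation}
In $\Omega$, $SU(2)_L$ invariance gives $K(T_3,Y)=0$, and hence $K(t,t)=K(Q,Q)$. The gradient energy of $f$ is thus an integral against the photon measure. Since $\psi_+\le\psi+\epsilon$,
\begin{equation}
E(f)\le\frac{m^2}{I(x)^2e^2}\,\frac{\kappa_\gamma+\epsilon}{\kappa_*}+v_\Omega^2\,.
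\label{Ebound}
\end{equation}
The generator $t$ equals 0 on $e_L$, taken to be the usual doublet component in $\Omega$, and 1 on $e_R$. The function $I(u)$ is convex with $I(0)=0$, so $\Phi\ge1-\psi_+/(x\kappa_*)$ everywhere. Hence
\begin{equation}
|a(f)|=\int\Phi\,d\rho_{e_R}\ge1-\frac{\kappa_e+\epsilon}{x\kappa_*}\,.
\label{abound}
\end{equation}
Substituting (\ref{Ebound}) and (\ref{abound}) into (\ref{CS}), and using $a^2\ge2|a|-1$, gives (\ref{main}).

If the symmetry is broken only on the IR brane, by a Higgs field or by boundary conditions, then (\ref{five}) allows $x=1$ and $v_\Omega=0$. The same holds for $n\ge2$ if it is broken where $\psi$ is largest. Dropping $\epsilon$, we get
\begin{equation}
|\kappa_i|\le\kappa_*\le\frac{m^2}{I^2e^2v_A^2}\,\kappa_\gamma+2\kappa_e\,.
\label{IR}
\end{equation}
For an electron on the UV brane $\kappa_e$ is negligible, which gives (\ref{new}) when $v_A=v$.

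\medskip
\emph{The coefficient $1/I^2$ in (\ref{IR}) cannot be lowered.} Take $w=1$ and $r_0\to\infty$, so that $\psi=\kappa_*\sin mz$ and $\ell=\pi/2m$. Put the electron at $z=0$, break the symmetry by boundary conditions at $z=\ell$, and choose
\begin{equation}
K(T_3,T_3)=K(Y,Y)=\frac{I\,v_A^2}{2m\sqrt{\sin mz}}\,.
\end{equation}
Then (\ref{grad}) is an equality. Moreover $K\Phi'$ is constant, so $\Phi t$ solves the zero-momentum field equation with the axial source, and (\ref{CS}) is also an equality. The bulk contributes $\pi v_A^2/m^2$ to $1/e^2$. A non-negative UV kinetic term supplies the rest whenever $m\ge\sqrt\pi\,ev_A\simeq132$~GeV, so the bound is attained at all such masses.

\medskip
A curvature term $r_1\ge0$ on the IR brane is also covered by (\ref{main}). It changes the boundary condition to $\psi'(\ell)=r_1m^2\psi(\ell)$, so (\ref{Pprime}) puts the brane at $x=(1+r_1^2m^2)^{-1/2}$. The bound on $\epsilon^2$ is divided by the fraction of $M_P^2$ that does not come from this term, and in AdS it stays negligible. Since $I(x)\ge\frac23x^{3/2}$, IR breaking with a UV electron gives
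\begin{equation}
\max|\psi|=x\kappa_*\le\frac94\,\frac{m^2}{e^2v_A^2}\,(1+r_1^2m^2)\,\kappa_\gamma\,.
\label{curv}
\end{equation}
In AdS, the mass satisfies $J_1(mz_{IR})=r_1m\,J_2(mz_{IR})$, and the radion is a ghost if $r_1>z_{IR}/2$~\cite{FK}. At the limiting value the mass condition becomes $J_0(mz_{IR})=0$. Ghost-free models therefore have $r_1m\le1.21$.

\medskip
We next need the couplings in $X\to W\ell\nu$, where the lepton pair is reached through the whole tower of charged vectors. For this purpose we put the electron and muon on the UV brane, with common couplings $g_j$ to the tower. Then $X$ does not couple to the lepton line, and muon decay fixes
\begin{equation}
\sum_j g_j^2/M_j^2=4/v^2\equiv g^2/m_W^2\,.
\label{GF}
\end{equation}
We take the $W$, with profile $f_W$, to be the lightest charged vector. A lepton pair with $0\le q^2<m_W^2$ produces the profile $g\,h/(m_W^2-q^2)$, where
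\begin{equation}
h=\sum_jh_jf_j\,,\qquad h_j=\frac{g_j}{g}\,\frac{m_W^2-q^2}{M_j^2-q^2}\,,\qquad|h_j|\le\frac{|g_j|\,m_W^2}{g\,M_j^2}\,.
\label{h}
\end{equation}
The full amplitude equals that for a single virtual $W$ whose kinetic and mass terms couple to $X$ with strengths
\begin{equation}
\kappa_T(q^2)=\int\psi\,dN(f_W,h)\,,\qquad\kappa_L(q^2)=\frac1{m_W^2}\int\psi\,dE(f_W,h)\,.
\end{equation}
Here $dN$ and $dE$ are the integrands of the two bilinear forms. Equations (\ref{GF}) and (\ref{h}) give $E(h)\le m_W^2$, and hence $N(h)\le1$. The Cauchy-Schwarz inequality then shows that \emph{the off-shell couplings obey the same bound as the others:}
\begin{equation}
|\kappa_T(q^2)|,\ |\kappa_L(q^2)|\le\max|\psi|\,.
\label{off}
\end{equation}

\medskip
Inequality (\ref{main}) loses its force if a bulk Higgs field makes $v_\Omega$ comparable to $v_A$. In the minimal five-dimensional model this case can be treated directly. Take the group $SU(2)_L\times U(1)_Y$, constant $K$, non-increasing $w$, no IR kinetic or curvature terms, and UV leptons. The $W$ profile obeys
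\begin{equation}
(wf_W')'=w\,[U(z)-m_W^2]\,f_W\,,
\label{Weq}
\end{equation}
with an arbitrary non-negative or infinite mass term on the IR brane. \emph{For any non-decreasing bulk mass term $U(z)\ge0$, however large, and up to terms of order $\epsilon$,}
\begin{equation}
0\le\kappa_T(q^2),\ \kappa_L(q^2)\le\frac{4m^2}{e^2v^2}\,\kappa_\gamma\,.
\label{bulk}
\end{equation}

To see this, note that $f_W$ is a ground state and $h$ is a Green function below the spectrum, so both are non-negative. The quantity $wf_W'$ is non-positive at both ends. By (\ref{Weq}), its derivative changes sign at most once, from negative to positive. Hence $f_W'\le0$, and likewise $h'\le0$. This proves the lower bound.

From (\ref{GF}) and (\ref{h}), with $g_j=f_j(0)$, we have $f_W(0)\le g$ and $h(0)\le g$. Let $d\mu$ be the $SU(2)_L$ kinetic measure, equal to $w\,dz/g_5^2$ in the bulk. It satisfies $d\mu\le d\rho_\gamma/e^2$, so $\kappa_T\le g^2\kappa_\gamma/e^2$, which is within (\ref{bulk}).

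For $\kappa_L$ we use the identity $E(f_W,\psi h)=m_W^2N(f_W,\psi h)$ and the estimate
\begin{equation}
w\psi'(z)=\frac{m^2}{w(z)^2}\int_z^\ell w^3\psi\,dz'\le m^2\!\int_z^\ell w\,\psi_+\,dz'\,.
\end{equation}
Exchanging the order of integration and using $m>m_W$, we obtain
\begin{align}
m_W^2\kappa_L&=m_W^2\!\int\psi f_Wh\,d\mu+\frac1{g_5^2}\int w\psi'\,(-f_W')\,h\,dz\nonumber\\
&\le g\int\psi_+\left[m_W^2f_W+m^2\big(f_W(0)-f_W\big)\right]d\mu\;\le\;\frac{g^2m^2}{e^2}\,\kappa_\gamma\,,
\end{align}
which completes the proof of (\ref{bulk}).

\medskip
The results to be used in the next Section are:
\begin{itemize}
\item for breaking at the maximum of $\psi$, the bound (\ref{IR}) on all couplings;
\item for breaking elsewhere, or with an IR curvature term, (\ref{main}) and (\ref{curv});
\item for a bulk Higgs field in the minimal model, the bound (\ref{bulk}) on the $W$ couplings.
\end{itemize}

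Some hypothesis on the symmetry breaking or on $K$ is unavoidable. Suppose that the gauge fields in AdS end on a Higgs brane at $z_1\ll z_{IR}$ while gravity extends further, as in multi-brane models~\cite{multi}. The gauge fields then see only $\psi\propto z^4$, and $\kappa_L/\kappa_\gamma\simeq4\ln(z_1/z_{UV})$ can be large. This agrees with (\ref{main}), because $x\ll1$.

\section{Comparison with Experimental Measurements}

We begin with $v_A$. The $Z$ contributes $4(g_A^e)^2/v^2$ to (\ref{vA}), and $g_A^e=-0.501$~\cite{LEP1}. Heavy vectors add $16\pi/\Lambda^2$, where $\Lambda$ is the axial contact-interaction scale in Bhabha scattering. This exceeds 8~TeV~\cite{LEP2}, so they add less than 5\%.

Very light vectors that escape these measurements do not affect the argument. One may replace $M_j^2$ in (\ref{vA}) by $M_j^2+p^2$, so that $v_A$ refers to scattering at spacelike momentum $p$. This replaces $E$ by $E+p^2N$ in (\ref{CS}) and adds at most $p^2/e^2$ to $v_\Omega^2$, a 4\% effect at $p=15$~GeV.

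We therefore set $v_A=v$, accepting errors of a few per cent. Then
\begin{equation}
\frac{m^2}{e^2v^2}=2.81\,,\qquad\frac{m^2}{I^2e^2v^2}=1.96\,.
\end{equation}

Neglecting fermion masses, the two-body widths are~\cite{FK}
\begin{equation}
\Gamma_{\gamma\gamma}=\frac{\kappa_\gamma^2m^3}{80\pi}\,,\qquad
\Gamma_{f\bar f}=N_c\,\frac{(\kappa_{f_L}^2+\kappa_{f_R}^2)\,m^3}{320\pi}\,.
\label{two}
\end{equation}

The $WW^*$ width can be bounded analytically. In the $X$ rest frame, let the real and virtual $W$ have four-momenta $k_{1,2}$, energies $\omega_{1,2}$, boost factors $\gamma_{1,2}$ and common momentum $k$. Let $\xi=\sqrt{q^2}/m_W$. The field $X$ couples to the traceless part of $-\kappa_T(E_iE_j+B_iB_j)+\kappa_Lm_W^2W_iW_j$, where $E_i$ and $B_i$ are the electric and magnetic $W$ fields. In units of $2m_W^2$, the amplitudes are
\begin{equation}
\begin{array}{ll}
TT,\ J_z=\pm2:&\big[\kappa_L+\kappa_T(\omega_1\omega_2+k^2)/m_W^2\big]\,,\\[2pt]
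TT,\ J_z=0\ \text{(two states)}:&\big[\kappa_L+\kappa_T(\omega_1\omega_2-k^2)/m_W^2\big]/\sqrt6\,,\\[2pt]
TL,\ J_z=\pm1:&\big[\kappa_L\gamma_2+\kappa_T\xi\gamma_1\big]/\sqrt2\,,\\[2pt]
LT,\ J_z=\pm1:&\big[\kappa_L\gamma_1+\kappa_T\xi\gamma_2\big]/\sqrt2\,,\\[2pt]
LL,\ J_z=0:&\big[\kappa_L\gamma_1\gamma_2+\kappa_T\xi\big]\sqrt{2/3}\,.
\end{array}
\end{equation}

Suppose that $|\kappa_{T,L}(q^2)|\le\kappa$, and let $\lambda=(m^2+m_W^2)/2m_W^2=1.71$. The kinematics give $\xi\gamma_1\gamma_2\le k_1\!\cdot\!k_2/m_W^2\le\lambda-1$. The five square brackets are therefore bounded by $\lambda\kappa$ times $1$, $1$, $\gamma_2$, $\gamma_1$ and $\gamma_1\gamma_2$ respectively. Using $\gamma_1^2+\gamma_2^2\le1+\gamma_1^2\gamma_2^2$, the spin-averaged sum of squares is at most
\begin{equation}
\frac{\lambda^2\kappa^2}5\left(\frac73+\gamma_1^2+\gamma_2^2+\frac23\gamma_1^2\gamma_2^2\right)
\le\frac{\lambda^2\kappa^2}3\left(2+\frac{(k_1\!\cdot\!k_2)^2}{m_W^2q^2}\right).
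\end{equation}
The last bracket is $v^2$ times the corresponding sum for a Standard Model Higgs boson $H$. The phase space and the virtual $W$ propagator are the same in the two cases. Integrating over $q^2$ gives
\begin{equation}
\Gamma(X\to WW^*)\le\tfrac13\lambda^2\kappa^2v^2\;\Gamma(H\to WW^*)\,.
\end{equation}
Here the $WW^*$ width is inferred from the leptonic modes, as it is experimentally. With $\Gamma(H\to WW^*)<0.9$~MeV~\cite{YR},
\begin{equation}
\frac{\Gamma_{WW^*}}{\Gamma_{\gamma\gamma}}\le\frac1{145}\left(\frac\kappa{\kappa_\gamma}\right)^2 .
\label{WW}
\end{equation}
This is consistent with the coefficient $1/280$ found numerically in~\cite{ESY} for a single constant coupling.

CMS measures the signal strengths $\mu^{\gamma\gamma}=1.13\pm0.09$, $\mu^{WW}=0.97\pm0.09$, $\mu^{\tau\tau}=0.85\pm0.10$ and $\mu^{bb}=1.05\pm0.22$~\cite{CMS22}. The latest combinations also find branching fractions compatible with the Standard Model~\cite{comb}. Multiplying by the Standard Model branching fractions~\cite{YR}, and ignoring correlations, gives the last row of Table~1.

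The limit ${\rm BR}(X\to e^+e^-)<3.0\times10^{-4}$ at the 95\% confidence level~\cite{ee} corresponds to $\Gamma_{ee}/\Gamma_{\gamma\gamma}<0.12$. By (\ref{two}), this means $|\kappa_e|<0.7\,\kappa_\gamma$. Equation (\ref{IR}) then gives $\kappa_*<3.4\,\kappa_\gamma$, wherever the fermions are located.

\begin{table}[ht]
\centering
\small
\begin{tabular}{lccccc}
\hline
Scenario&Eq.&$\kappa/\kappa_\gamma$&$WW^*/\gamma\gamma$&$\tau\tau/\gamma\gamma$&$b\bar b/\gamma\gamma$\\
\hline
Breaking at $x=1$&(\ref{IR})&2.0&0.028&2.0&6.0\\
Same, any lepton profiles&(\ref{IR})&3.4&--&5.8&18\\
Bulk Higgs, minimal model&(\ref{bulk})&11.3&0.9&--&--\\
AdS, ghost-free IR curvature&(\ref{curv})&16&1.8&--&--\\
Breaking at $x\ge1/2$&(\ref{main})&45&14&--&--\\
\hline
Measured&&&$81\pm10$&$21\pm3$&$240\pm50$\\
\hline
\end{tabular}
\caption{\it Upper bounds on ratios of couplings and widths. The electron and muon are on the UV brane except in the second row. The fifth row uses $I(1/2)=0.25$. A dash means that no useful bound is claimed.}
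\end{table}

By (\ref{WW}), the data require $\kappa/\kappa_\gamma\gtrsim100$. \emph{With IR breaking and UV leptons, the predicted $WW^*/\gamma\gamma$ ratio is too small by a factor of about 3000 or more, whatever the warp factor and gauge kinetic terms.} Equivalently, (\ref{new}) permits so large a hierarchy only for a graviton heavier than about 0.9~TeV.

The measured ratios assume spin-zero efficiencies, and we have not recomputed these. For the $WW^*$ channel, Ref.~\cite{ESY} estimated a spin-two efficiency lower by a factor of 1.9, which would increase the discrepancy. To rescue the first, third or fourth row, the relative efficiency would have to move the other way by a factor of about 3000, 90 or 45 respectively. We regard those cases as excluded. The second and fifth rows fail by factors between 3.6 and 14. This is strong evidence against them, but assigning a confidence level would require a detector simulation.

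\section{Summary}

The electric charge and the Fermi scale place a lower bound on the photon coupling of the lightest KK graviton, relative to all its other couplings. For IR symmetry breaking and UV leptons, the AdS estimate $\kappa_V/\kappa_\gamma\lesssim35$ of~\cite{ESY} becomes the inequality $|\kappa_i|/\kappa_\gamma\le2.0$. It applies to every Standard Model species and every non-increasing warp factor, and includes the off-shell effects of the whole vector tower. Neither a non-AdS metric, nor a dilaton profile, nor positive gauge kinetic terms on the branes can make such a graviton imitate the Higgs boson. The same is true in higher dimensions under the conditions of Section~2. The argument needs no custodial symmetry and no direct search for KK gauge bosons.

We have not excluded every spin-two hypothesis. Our bounds do not cover higher-derivative vertices, higher KK levels, negative kinetic terms, or wave functions with a large negative part. They are weak when the Standard Model occupies only the tail of the graviton wave function. For those cases one must still rely on kinematic tests such as those of~\cite{spin,Tev}.

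\begin{thebibliography}{99}
\bibitem{disc} ATLAS Collaboration, arXiv:1207.7214; CMS Collaboration, arXiv:1207.7235.
\bibitem{Fok} R.~Fok, C.~Guimar\~aes, R.~Lewis and V.~Sanz, arXiv:1203.2917.
\bibitem{ESY} J.~Ellis, V.~Sanz and T.~You, arXiv:1211.3068.
\bibitem{DHR} H.~Davoudiasl, J.~L.~Hewett and T.~G.~Rizzo, hep-ph/0305086.
\bibitem{FK} A.~Falkowski and J.~F.~Kamenik, arXiv:1603.06980.
\bibitem{Kob} A.~Kobakhidze, K.~L.~McDonald, L.~Wu and J.~Yue, arXiv:1606.08565.
\bibitem{spin} CMS Collaboration, arXiv:1411.3441; ATLAS Collaboration, arXiv:1506.05669.
\bibitem{Tev} CDF and D0 Collaborations, arXiv:1502.00967, following J.~Ellis, D.~S.~Hwang, V.~Sanz and T.~You, arXiv:1208.6002.
\bibitem{resist} D.~T.~Son and M.~A.~Stephanov, hep-ph/0304182; R.~Barbieri, A.~Pomarol and R.~Rattazzi, hep-ph/0310285; J.~Hirn and V.~Sanz, hep-ph/0702005.
\bibitem{DLT} G.~B.~De Luca and A.~Tomasiello, arXiv:2104.12773.
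\bibitem{DDMT} G.~B.~De Luca, N.~De Ponti, A.~Mondino and A.~Tomasiello, arXiv:2212.02511.
\bibitem{sum} J.~Bonifacio, K.~Hinterbichler and R.~A.~Rosen, arXiv:1903.09643; F.~Bertucci, J.~Bonifacio and K.~Hinterbichler, arXiv:2608.05273.
\bibitem{BE} C.~Bachas and J.~Estes, arXiv:1103.2800.
\bibitem{LY} P.~Li and S.-T.~Yau, Proc.\ Symp.\ Pure Math.\ {\bf 36} (1980) 205.
\bibitem{multi} K.~Agashe, P.~Du, S.~Hong and R.~Sundrum, arXiv:1608.00526; D.~Kim, D.~Sathyan and A.~Verma, arXiv:2608.20482.
\bibitem{LEP1} ALEPH, DELPHI, L3, OPAL and SLD Collaborations, hep-ex/0509008.
\bibitem{LEP2} ALEPH, DELPHI, L3 and OPAL Collaborations, arXiv:1302.3415.
\bibitem{YR} LHC Higgs Cross Section Working Group, arXiv:1610.07922.
\bibitem{CMS22} CMS Collaboration, arXiv:2207.00043.
\bibitem{comb} CMS Collaboration, arXiv:2602.18611; ATLAS Collaboration, arXiv:2608.07332.
\bibitem{ee} CMS Collaboration, arXiv:2208.00265.
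\end{thebibliography}

\end{document}
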